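# The Lu–Wenzel conjecture and a refined DDVV inequality for reductive Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Ge's DDVV-type inequality for real skew-symmetric matrices by two remainder terms with optimal coefficients, and we prove the stronger inequality in every complex reductive Lie algebra. It follows from a sharp bound on all partial sums of the squared singular values of $\operatorname{ad}X$. For complex matrices this bound is the Lu–Wenzel conjecture, which we thereby prove. We also sharpen Ge's Simons-type inequality for Riemannian submersions.

## 1. Introduction

### Notation

Let $\mathfrak k$ be a nonabelian finite-dimensional real Lie algebra with an ad-invariant Euclidean inner product. Put $\mathfrak g=\mathfrak k\otimes\mathbb C$, with the induced Hermitian product, linear in the first variable. For $X',X''\in\mathfrak k$ set $(X'+iX'')^*=-X'+iX''$.

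Roots are taken with respect to $\mathfrak t\otimes\mathbb C$, where $\mathfrak t\subset\mathfrak k$ is maximal abelian. Let $\kappa$ be the largest squared length of a root. A *long-root subalgebra* is
$$\mathfrak s_\theta=\mathfrak g_\theta\oplus\mathfrak g_{-\theta}\oplus[\mathfrak g_\theta,\mathfrak g_{-\theta}],\qquad |\theta|^2=\kappa,$$
for some choice of $\mathfrak t$.

With the Frobenius norm, $\kappa=2$ for $\mathfrak{gl}(n,\mathbb C)$, $\kappa=1$ for $\mathfrak{so}(n,\mathbb C)$ with $n\ge4$, and $\kappa=\frac12$ for $\mathfrak{so}(3,\mathbb C)$. In these cases $X^*$ is the conjugate transpose.

For $X\in\mathfrak g$, let $\lambda_1(X)\ge\lambda_2(X)\ge\dots\ge0$ be the eigenvalues of
$$T_X=(\operatorname{ad}X)^*\operatorname{ad}X:\ Y\mapsto[X^*,[X,Y]],$$
and put $f_r(X)=\lambda_1(X)+\dots+\lambda_r(X)$.

For $B_1,\dots,B_m\in\mathfrak g$, let $x_1\ge x_2\ge\cdots$ be the eigenvalues of the Gram matrix $(\langle B_i,B_j\rangle)$, padded with zeros. Put
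$$F=\sum_{i,j}\|[B_i,B_j]\|^2,\qquad S=\sum_i\|B_i\|^2,$$
$$\Delta=\sum_{1\le i<j\le3}(x_i-x_j)^2,\qquad \tau=\sum_{i\ge4}x_i .$$

### Previous results

The DDVV inequality $F\le S^2$ for real symmetric matrices is due to Lu [13] and Ge–Tang [9]. Ge [5, Theorem 1.1] proved
$$F\le\tfrac23\kappa S^2 \tag{1}$$
for real skew-symmetric matrices and determined the equality case. Ge–Xu–You–Zhou [10] proved (1) for skew-Hermitian matrices. Ge–Li–Zhou [8] extended these inequalities to complex skew-symmetric, general complex and quaternionic matrices. Versions for Lie algebras are asked for in [7, Question 4.2].

The Böttcher–Wenzel inequality [3] states that $\lambda_1(X)\le2\|X\|^2$ for matrices. Lu and Wenzel [14] conjectured a common generalization of this and the DDVV inequality. By Ge–Li–Lu–Zhou [6], the complex form of their conjecture is equivalent to
$$f_{2k}(X)\le(2k+2)\|X\|^2\qquad (X\in\mathfrak{gl}(n,\mathbb C)). \tag{2}$$
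In [6], (2) is proved for normal $X$, for $X$ of rank one, and for $n\le3$. For general unit $X$ that paper obtains $f_{2k}\le2k+1+2\sqrt k$ and $f_4\le4+\sqrt{10}$.

Recently Fox [4] proved $\lambda_1(X)\le\kappa\|X\|^2$ in every complex simple Lie algebra. He asked whether the Lu–Wenzel bounds for partial sums are also governed by root data [4, Remark 5.5].

### New results

**Theorem 1.** For all $X\in\mathfrak g$ and $1\le r\le\dim\mathfrak g$,
$$f_r(X)\le\frac\kappa2\,(r+2)\,\|X\|^2. \tag{3}$$
In particular, the Lu–Wenzel conjecture (2) holds.

If $\mathfrak g$ is simple with dual Coxeter number $h^\vee$ and $\|X\|=1$, then the spectrum of $T_X$ is majorized by
$$\kappa\,\big(1,1,\underbrace{\tfrac12,\dots,\tfrac12}_{2h^\vee-4},0,\dots,0\big). \tag{4}$$
This is the spectrum for a unit long-root vector, so such a vector maximizes all the $f_r$ simultaneously.

**Theorem 2.** For all $B_1,\dots,B_m\in\mathfrak g$,
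$$F\le\frac\kappa2\Big(S^2+\sum_ix_i^2-\Delta\Big)\le\kappa\Big(\frac23S^2-\frac13\Delta-\frac16S\tau\Big). \tag{5}$$
Both inequalities are equalities for every tuple in a long-root subalgebra, so the coefficients $\frac23$ and $\frac13$ are optimal for each $\mathfrak g$. The coefficient $\frac16$ is the best one independent of dimension, already for real skew-symmetric matrices.

In particular (1) holds in $\mathfrak g$. For $S>0$, equality in (1) holds exactly when the $B_i$ span a long-root subalgebra and $x_1=x_2=x_3$.

For real skew-symmetric matrices, the bound (5) is strictly smaller than Ge's unless the Gram spectrum is $(x,x,x,0,\dots)$. It improves the bounds of [8, 10] for complex and complex skew-symmetric matrices in the same way. It also gives the sharp DDVV constant for the exceptional Lie algebras.

Section 5 includes the other forms of the Lu–Wenzel conjectures. Section 6 improves Ge's integral inequality [5, Theorem 1.2].

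### Method

For normal $X$, (3) is elementary, and that case suffices for Theorem 2 when all $B_i\in\mathfrak k$. The difficulty lies in non-normal $X$. We show that $f_r$ is a subsolution of a degenerate elliptic operator along adjoint orbits. A maximum principle then produces a maximizer that is either normal or a multiple of a member of a $*$-stable $\mathfrak{sl}_2$-triple. In both cases (3) can be checked directly.

Summing second variations over a family of directions is in the spirit of Lawson–Simons [12]. Fox [4] also combines a second-order condition with the Jacobi identity, for a different functional. Our barrier argument is that of Hopf and Bony [2], applied to the squared norm of the moment map studied by Ness [15].

## 2. Preliminaries and two special cases

Rescaling the inner product changes neither $T_X$ nor $\kappa\|X\|^2$. **In all proofs in Sections 2–5 we normalize $\kappa=2$.**

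The form $\beta(X,Y)=\langle X,Y^*\rangle$ is symmetric and complex bilinear, and $\beta([X,Y],Z)$ is alternating. For matrices, $\beta(X,Y)=\operatorname{tr}XY$. We have $[X,Y]^*=[Y^*,X^*]$ and
$$\langle[X,Y],Z\rangle=\langle Y,[X^*,Z]\rangle=\langle X,[Z,Y^*]\rangle. \tag{6}$$

Following Lu [13], fix $X$ and define the conjugate-linear map $JY=[X,Y]^*$. Then
$$J^2=-T_X,\qquad \langle JY,JZ\rangle=\overline{\langle T_XY,Z\rangle},\qquad \langle Z,JY\rangle=\beta(X,[Y,Z]). \tag{7}$$
Thus $J$ preserves each eigenspace of $T_X$, is injective on those with positive eigenvalue, and satisfies $JY\perp Y$. In particular $\lambda_1(X)=\lambda_2(X)$.

Write $a_+=\max(a,0)$ and
$$E(X)=\sum_i\big(\lambda_i(X)-\|X\|^2\big)_+=\max_{r\ge0}\big(f_r(X)-r\|X\|^2\big).$$
Then (3) holds for all $r$ if and only if $E(X)\le2\|X\|^2$.

**Lemma 3.** If $[X,X^*]=0$, then $E(X)\le2\|X\|^2$ and $\lambda_1(X)\le2\|X\|^2$.

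*Proof.* The real and imaginary parts of $X$ commute, so $X\in\mathfrak t\otimes\mathbb C$ for some $\mathfrak t$. Apart from zeros, the eigenvalues of $T_X$ are the numbers $|\alpha(X)|^2$, taken twice for each positive root $\alpha$.

If $\alpha\ne\gamma$ are positive roots with $|\alpha|\ge|\gamma|$, then $2\langle\alpha,\gamma\rangle/|\alpha|^2$ is an integer of modulus less than $2$. Hence $|\langle\alpha,\gamma\rangle|\le1$. The Gram matrix of $k$ distinct positive roots $\alpha_1,\dots,\alpha_k$ therefore has absolute row sums at most $k+1$, and so has operator norm at most $k+1$. This gives
$$\sum_{j=1}^k|\alpha_j(X)|^2\le(k+1)\|X\|^2.$$
For the first claim, take the positive roots with $|\alpha(X)|>\|X\|$. For the second, take $k=1$. ∎

**Lemma 4.** Let $K=[X,X^*]$. If $[K,X]=cX$ with $c>0$, then $E(X)\le2\|X\|^2$.

*Proof.* Assume $X\neq0$ and rescale it so that $c=2$. Then $(X,K,X^*)$ is an $\mathfrak{sl}_2$-triple. Put $t=\|X\|^2$. By (6), $\|K\|^2=\langle[K,X],X\rangle=2t$. So $H=K/\sqrt2$ satisfies $H=H^*$ and $\|H\|^2=t$. By Lemma 3 it suffices to prove $E(X)\le E(H)$.

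Decompose $\mathfrak g$ into irreducible $\mathfrak{sl}_2$-modules. On a summand of dimension $d$, the eigenvalues of $T_X$ are $i(d-i)$ and those of $T_H$ are $\frac12(d-1-2i)^2$, for $0\le i\le d-1$. Since $\lambda_1(H)\le2t$, we have $t\ge(d-1)^2/4$. The triple itself spans a submodule with $d=3$, so $t\ge1$. We claim that
$$\sum_{i=0}^{d-1}\big(i(d-i)-t\big)_+\le\sum_{i=0}^{d-1}\big(\tfrac12(d-1-2i)^2-t\big)_+ . \tag{8}$$

The left side vanishes if $d\le2$ or $t\ge d^2/4$. For $d=3$ both spectra are $\{2,2,0\}$. So let $d\ge4$ and $t<d^2/4$. The terms $i=0,d-1$ show that the right side is at least $(d-1)^2-2t$.

If $d=4$, the left side is $\max(10-3t,\,4-t)$. This is at most $9-2t$, because $1\le t<4$.

If $d\ge5$, then $d-1\le(d-1)^2/4\le t$, so the terms $i=0,1,d-1$ on the left vanish. The left side is therefore at most $(d-3)(d^2/4-t)$. Using $t\ge(d-1)^2/4$ again,
$$(d-1)^2-2t-(d-3)\Big(\frac{d^2}4-t\Big)\ge\frac{(d-1)^3-(d-3)d^2}{4}=\frac{3d-1}4>0.$$
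This proves (8). Summing over the summands gives $E(X)\le E(H)$. ∎

## 3. A differential inequality

Fix $r$ with $1\le r<\dim\mathfrak g$. Write $f=f_r$, and consider the open set
$$\Omega=\{X:\lambda_r(X)>\lambda_{r+1}(X)\}.$$
For $X\in\Omega$, choose an orthonormal basis $(Y_i)$ of $\mathfrak g$ with $T_XY_i=\lambda_iY_i$. In Sections 3 and 4, the indices $a,b,c$ run over $1,\dots,r$, and $p$ runs over the indices greater than $r$. Define
$$W=\operatorname{span}(Y_a),\qquad V_a=[X,Y_a],\qquad G=\sum_a[V_a,Y_a^*].$$
Let $P$ and $Q$ be the orthogonal projections onto $W$ and onto $W^*=\{Y^*:Y\in W\}$.

By perturbation theory [11, Chapter II], $f$ and $P$ are smooth on $\Omega$. Moreover, for small Hermitian $\delta$, the sum of the $r$ largest eigenvalues of $T_X+\delta$ is
$$f(X)+\sum_a\langle\delta Y_a,Y_a\rangle+\sum_{a,p}\frac{|\langle\delta Y_a,Y_p\rangle|^2}{\lambda_a-\lambda_p}+O(\|\delta\|^3). \tag{9}$$
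From (6) and the linear term of (9), for all $H\in\mathfrak g$,
$$\langle H,G\rangle=\sum_a\langle[H,Y_a],V_a\rangle,\qquad df_X(H)=2\operatorname{Re}\langle H,G\rangle. \tag{10}$$

All $\lambda_a$ are positive. By (7), the vectors $Z_a=\lambda_a^{-1/2}JY_a$ form another orthonormal basis of $W$, and
$$V_a=\sqrt{\lambda_a}\,Z_a^*,\qquad [X,Z_a]=-\sqrt{\lambda_a}\,Y_a^*. \tag{11}$$
In particular, the $V_a$ span $W^*$.

**Lemma 5.** For every $H\in\mathfrak g$, we have $[G,H]=2\sum_a[[V_a,H],Y_a^*]$.

*Proof.* The tensor $\sum_a[X,Y_a]\otimes Y_a^*\in\mathfrak g\otimes_{\mathbb C}\mathfrak g$ does not depend on the orthonormal basis of $W$. Computing it in the basis $(Z_a)$ and using (11) gives
$$\sum_aV_a\otimes Y_a^*=-\sum_aY_a^*\otimes V_a.$$
By the Jacobi identity,
$$[G,H]=\sum_a[[V_a,H],Y_a^*]+\sum_a[V_a,[Y_a^*,H]].$$
The tensor identity turns the second sum into $-\sum_a[Y_a^*,[V_a,H]]$, which equals the first. ∎

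For a smooth real function $w$ on $\Omega$, define
$$\mathcal Dw(X)=\sum_c\frac{\partial^2}{\partial z\,\partial\bar z}\Big|_{z=0}w(X+zV_c)-\frac12\,dw_X(G).$$
Here the vectors $V_c$ and $G$ are computed at $X$ and held fixed.

The expression does not depend on the orthonormal basis of $W$. Its coefficients are smooth functions of $X$ and $P$, so $\mathcal Dw$ is continuous. At a local maximum of $w$ we have $\mathcal Dw\le0$. By (10),
$$\mathcal D\|X\|^2=\sum_c\|V_c\|^2-\operatorname{Re}\langle X,G\rangle=0. \tag{12}$$

**Proposition 6.** On $\Omega$,
$$\mathcal Df\ \ge\ R:=\frac1{\lambda_1}\sum_{a,c}\big\|(1-P)[X^*,[V_c,Y_a]]\big\|^2\ \ge\ 0.$$

*Proof.* Let $V\in\mathfrak g$ and $L=\operatorname{ad}X^*\circ\operatorname{ad}V$. Then
$$T_{X+zV}=T_X+zL+\bar zL^*+|z|^2T_V.$$
The coefficient of $z\bar z$ in (9) is
$$\partial_z\partial_{\bar z}\big|_0f(X+zV)=\sum_a\|[V,Y_a]\|^2+\sum_{a,p}\frac{|\langle LY_a,Y_p\rangle|^2+|\langle LY_p,Y_a\rangle|^2}{\lambda_a-\lambda_p}.$$
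Note that $0<\lambda_a-\lambda_p\le\lambda_a\le\lambda_1$. So the terms $|\langle LY_a,Y_p\rangle|^2$ contribute at least $\lambda_1^{-1}\sum_a\|(1-P)LY_a\|^2$.

For the other terms, (6) and (11) give
$$\langle LY_p,Y_a\rangle=\langle[V,Y_p],V_a\rangle=\sqrt{\lambda_a}\,\beta([V,Y_p],Z_a)=-\sqrt{\lambda_a}\,\langle[V,Z_a],Y_p^*\rangle.$$
The $Y_p^*$ form an orthonormal basis of $(W^*)^\perp$. These terms therefore contribute at least
$$\sum_a\|(1-Q)[V,Z_a]\|^2=\sum_a\|(1-Q)[V,Y_a]\|^2.$$

Now take $V=V_c$, sum over $c$, and write $U_{ca}=[V_c,Y_a]$. Since $\frac12df_X(G)=\|G\|^2$, we obtain
$$\mathcal Df\ge R+2\sum_{a,c}\|U_{ca}\|^2-\|G\|^2-\sum_{a,c}\|QU_{ca}\|^2. \tag{13}$$

By (10), Lemma 5 and (6),
$$\|G\|^2=\sum_c\langle[G,Y_c],V_c\rangle=2\sum_{a,c}\langle[U_{ac},Y_a^*],V_c\rangle=2\sum_{a,c}\langle U_{ac},U_{ca}\rangle.$$
Put $C_{ab}=[X,[Y_a,Y_b]]$. The Jacobi identity gives $C_{ab}=U_{ab}-U_{ba}$. Hence
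$$2\sum_{a,c}\|U_{ca}\|^2-\|G\|^2=\sum_{a,b}\|C_{ab}\|^2. \tag{14}$$

Finally, the invariance of $\beta$ gives
$$\langle U_{ca},Y_b^*\rangle=\beta([X,Y_c],[Y_a,Y_b])=-\beta(Y_c,C_{ab})=-\langle C_{ab},Y_c^*\rangle.$$
Summing the squared moduli over $a,b,c$ yields
$$\sum_{a,c}\|QU_{ca}\|^2=\sum_{a,b}\|QC_{ab}\|^2. \tag{15}$$
Substituting (14) and (15) into (13), we conclude that
$$\mathcal Df\ge R+\sum_{a,b}\|(1-Q)C_{ab}\|^2\ge R.\qquad∎$$

## 4. Proof of Theorem 1

Let $\Lambda_j=\max_{\|X\|=1}f_j(X)$ for $0\le j\le\dim\mathfrak g$, with $\Lambda_0=0$. Suppose that (3) fails. Let $r$ be the smallest index maximizing $\Lambda_r-r$. Then $\Lambda_r-r>2$ and $r\ge1$. Put
$$\Lambda=\Lambda_r,\qquad u(X)=f_r(X)-\Lambda\|X\|^2\le0,\qquad \mathcal Z=\{X\ne0:u(X)=0\}.$$
The set $\mathcal Z$ is a cone whose intersection with the unit sphere is nonempty and compact.

**Step 1: $\mathcal Z\subset\Omega$.** Let $X\in\mathcal Z$ be a unit vector. By the minimality of $r$,
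$$f_r(X)-r>\Lambda_{r-1}-(r-1)\ge f_{r-1}(X)-(r-1).$$
Hence $\lambda_r(X)>1$. Since $T_XX=0$, this forces $r<\dim\mathfrak g$. Also $f_{r+1}(X)-(r+1)\le f_r(X)-r$, so $\lambda_{r+1}(X)\le1$. Thus $X\in\Omega$.

By (12) and Proposition 6, we have $\mathcal Du\ge R\ge0$ on $\Omega$.

**Step 2: if $X\in\mathcal Z$ and $K=[X,X^*]$, then $[K,X]\in W^*$.** The function $u$ has a maximum at $X$. So $du_X=0$, which by (10) means $G=\Lambda X$. Also $\mathcal Du(X)\le0$, so $R=0$. Since the $V_c$ span $W^*$, this says
$$[X^*,[W^*,W]]\subset W.$$
Apply Lemma 5 with $H=X^*$, noting that $[V_a,X^*]=-\lambda_aY_a$. We get
$$\Lambda K=[G,X^*]=2\sum_a\lambda_a[Y_a^*,Y_a].$$
Therefore $[X^*,K]\in W$, and so $[K,X]=[X^*,K]^*\in W^*$.

**Step 3: choice of a maximizer.** The function
$$\phi(X)=\frac{\|[X,X^*]\|^2}{\|X\|^4}$$
is homogeneous of degree zero. It therefore attains its maximum over $\mathcal Z$ at a unit vector $X_0$. We claim that $d\phi_{X_0}$ vanishes on the space $W^*$ belonging to $X_0$.

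Suppose not. For $N>0$ put
$$\psi(X)=\phi(X)-\phi(X_0)-\|X-X_0\|^2,\qquad w=e^{N\psi}-1.$$
Then $w(X_0)=0$, and $w<0$ on $\mathcal Z\setminus\{X_0\}$. Moreover,
$$\mathcal Dw=e^{N\psi}\Big(N\,\mathcal D\psi+N^2\sum_c\big|\partial_z|_0\,\psi(X+zV_c)\big|^2\Big).$$
The last sum is positive at $X_0$, because $d\psi_{X_0}=d\phi_{X_0}$ and the $V_c$ span $W^*$ over $\mathbb C$. Fix $N$ so large that $\mathcal Dw(X_0)>0$. Then choose a closed ball $\mathcal B\subset\Omega$ centred at $X_0$ on which $\mathcal Dw>0$.

The compact set $\partial\mathcal B\cap\{w\ge0\}$ misses $\mathcal Z$, so $u$ is bounded above there by a negative constant. On the rest of $\partial\mathcal B$ we have $u\le0$ and $w<0$. Hence $u+\varepsilon w<0$ on $\partial\mathcal B$ for small $\varepsilon>0$.

Since $u+\varepsilon w$ vanishes at $X_0$, its maximum over $\mathcal B$ is attained at an interior point. At that point $\mathcal D(u+\varepsilon w)\le0$. This contradicts $\mathcal Du\ge0$ and $\mathcal Dw>0$, and proves the claim.

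**Step 4: the contradiction.** Let $K=[X_0,X_0^*]$. By (6), $\langle[K,X_0],X_0\rangle=\|K\|^2$ and
$$d\phi_{X_0}(V)=4\operatorname{Re}\big\langle V,\ [K,X_0]-\|K\|^2X_0\big\rangle .$$
By Steps 2 and 3, this vanishes for $V=[K,X_0]$. The vector $[K,X_0]-\|K\|^2X_0$ is orthogonal to $X_0$, so
$$0=d\phi_{X_0}([K,X_0])=4\,\big\|[K,X_0]-\|K\|^2X_0\big\|^2.$$
Thus $[K,X_0]=\|K\|^2X_0$. Lemma 3 (if $K=0$) or Lemma 4 (if $K\ne0$) gives $E(X_0)\le2$. But $E(X_0)\ge\Lambda-r>2$. This contradiction proves (3).

Since $\lambda_1=\lambda_2$, the case $r=2$ of (3) also gives
$$\lambda_1(X)\le2\|X\|^2. \tag{16}$$

**Majorization.** Let $\mathfrak g$ be simple. Its Killing form is $2h^\vee\beta$, so $\operatorname{tr}T_X=2h^\vee\|X\|^2$.

Let $e\in\mathfrak g_\theta$ be a unit vector with $|\theta|^2=2$. By (6), $[e,e^*]$ is the vector dual to $\theta$. The roots $\pm\theta$ take the values $\pm2$ on it, and all other roots take values in $\{0,\pm1\}$. So, as an $\mathfrak s_\theta$-module, $\mathfrak g$ is the sum of $\mathfrak s_\theta$ and of modules of dimension at most $2$. Hence $T_e$ has spectrum $(2,2,1,\dots,1,0,\dots,0)$. The trace shows that there are $2h^\vee-4$ ones.

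For unit $X$ and $r\ge2$ we now have
$$f_r(X)\le\min(r+2,\,2h^\vee)=f_r(e).$$
The case $r=1$ is (16), and the traces agree. This proves the majorization by (4). ∎

## 5. Commutator inequalities

### Proof of Theorem 2

Replacing $B_i$ by $\sum_ju_{ij}B_j$, with $(u_{ij})$ unitary, preserves $F$ and the Gram spectrum. We may therefore assume that the nonzero members of the tuple are $B_i=\sqrt{x_i}\,Y_i$ for $1\le i\le\ell$, with $Y_i$ orthonormal.

Put $c_{ij}=\|[Y_i,Y_j]\|^2$. Since $c_{ii}=0$, Ky Fan's maximum principle together with (3) and (16) gives, for $i\le q\le\ell$,
$$\sum_{j\le q}c_{ij}\le f_{q-1}(Y_i)\le b_q,\qquad b_1=0,\quad b_2=2,\quad b_q=q+1\ \ (q\ge3).$$
Let $a_p=x_p-x_{p+1}\ge0$, so that $x_i=\sum_{p\ge i}a_p$. By the symmetry of $c_{ij}$,
$$F=\sum_{p,q\le\ell}a_pa_q\sum_{i\le p,\ j\le q}c_{ij}\le\sum_{p,q}a_pa_q\min(p,q)\,b_{\max(p,q)}. \tag{17}$$
We have
$$\sum_{p,q}a_pa_q\,pq=S^2,\qquad \sum_{p,q}a_pa_q\min(p,q)=\sum_ix_i^2.$$
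So the right side of (17) equals
$$S^2+\sum_ix_i^2-2(a_1^2+a_1a_2+a_2^2)=S^2+\sum_ix_i^2-\Delta.$$
This is the first inequality in (5).

For the second, let $s=x_1+x_2+x_3=S-\tau$. Then $\sum_{i\le3}x_i^2=(s^2+\Delta)/3$ and $\sum_{i\ge4}x_i^2\le s\tau/3$. Hence $\sum_ix_i^2\le(S^2-S\tau+\Delta)/3$, as required.

*Sharpness.* In a suitable orthonormal basis, the bracket of $\mathfrak s_\theta$ is $\sqrt\kappa$ times the cross product on $\mathbb C^3$. For a tuple in $\mathfrak s_\theta$ we therefore have $\tau=0$ and
$$F=2\kappa(x_1x_2+x_1x_3+x_2x_3)=\kappa\big(\tfrac23S^2-\tfrac13\Delta\big).$$

Next take $\mathfrak{so}(m+1)$, $m\ge3$, with the Frobenius norm, so that $\kappa=1$. Using matrix units, let $B_i=(E_{0i}-E_{i0})/\sqrt2$ for $1\le i\le m$. Then $F=m(m-1)/2$, $S=m$, $\Delta=0$ and $\tau=m-3$. Letting $m\to\infty$ shows that $\frac16$ cannot be increased.

*Equality in (1).* Sufficiency follows from the computation for $\mathfrak s_\theta$. Conversely, equality and (5) force $x_1=x_2=x_3$ and $x_4=0$. By (16) we then have $c_{12}=c_{13}=c_{23}=2$.

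Suppose first that all $B_i\in\mathfrak k$. We can take $Y_i\in\mathfrak k$ and choose $\mathfrak t\ni Y_1$. Some root $\theta$ satisfies $|\theta(Y_1)|^2=2$. By Cauchy–Schwarz, $|\theta|^2=2$, the vector $Y_1$ spans $[\mathfrak g_\theta,\mathfrak g_{-\theta}]$, and $\pm\theta$ are the only such roots. The vectors $Y_2,Y_3$ lie in the top eigenspace $\mathfrak g_\theta\oplus\mathfrak g_{-\theta}$ of $T_{Y_1}$. So the tuple spans $\mathfrak s_\theta$.

In general, as in [8], pass to the $2m$ real and imaginary parts of the $B_i$. This tuple has the same $S$. Its commutator sum is
$$\frac12\sum_{i,j}\big(\|[B_i,B_j]\|^2+\|[B_i^*,B_j]\|^2\big)=F+\frac12\Big\|\sum_i[B_i,B_i^*]\Big\|^2,$$
where we used $T_{X^*}-T_X=\operatorname{ad}[X,X^*]$ and (6). So it also attains equality in (1), and it lies in some $\mathfrak s_\theta$. The original tuple has rank three, so it spans $\mathfrak s_\theta$. ∎

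### The original Lu–Wenzel inequalities

For matrices, parts (b) and (c) below are Conjectures 2 and 1 as listed in [6]. Part (b) is the "fundamental conjecture" of Lu and Wenzel.

**Corollary 7.** Let $X\in\mathfrak g$. Let $Y_1,\dots,Y_k\in\mathfrak g$, $k\ge2$, be pairwise orthogonal with nonincreasing norms.

(a) We have
$$\sum_i\|[X,Y_i]\|^2\le\frac\kappa2\|X\|^2\Big(\|Y_1\|^2+\|Y_2\|^2+\sum_i\|Y_i\|^2\Big).$$

(b) If $\beta(X,[Y_i,Y_j])=0$ for all $i,j$, then
$$\sum_i\|[X,Y_i]\|^2\le\frac\kappa2\|X\|^2\Big(\|Y_1\|^2+\sum_i\|Y_i\|^2\Big).$$

(c) If $B_1,\dots,B_m\in\mathfrak g$ satisfy $\beta(B_i,[B_j,B_l])=0$ for all $i,j,l$, then $F\le\frac\kappa2S^2$.

*Proof.* Let $\|X\|=1$. By summation by parts, for (a) and (b) it suffices to bound $\sum_{i\le q}\|[X,Y_i]\|^2$ for orthonormal $Y_i$ and every $q\ge1$. The required bounds are $q+\min(q,2)$ and $q+1$ respectively. The first follows from (3) and (16).

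For the second we argue as in [6]. Let $U=\operatorname{span}(Y_1,\dots,Y_q)$. By (7), $JU\perp U$. If $(Z_j)$ is an orthonormal basis of $JU$, then (7) gives
$$\sum_i\|JY_i\|^2=\sum_{i,j}|\langle Z_j,JY_i\rangle|^2=\sum_{i,j}|\langle Y_i,JZ_j\rangle|^2\le\sum_j\|JZ_j\|^2.$$
The $Y_i$ and $Z_j$ together are at most $2q$ orthonormal vectors, and $\|JY\|=\|[X,Y]\|$. So (3) gives $2\sum_{i\le q}\|[X,Y_i]\|^2\le2q+2$.

In (c), the hypothesis depends only on the span of the $B_i$. By (b) we may therefore take $b_q=q$ in (17), which gives $F\le S^2$. ∎

## 6. Riemannian submersions

Let $\pi:M\to\check M^n$, $n\ge3$, be a Riemannian submersion with $M$ closed, totally geodesic fibres and Yang–Mills horizontal distribution. As in [5], let

- $\check\kappa$ be the largest eigenvalue of the curvature operator of the base,
- $\check\lambda$ be the smallest Ricci eigenvalue of the base,
- $\hat\mu$ be the largest Ricci eigenvalue of the fibre.

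In orthonormal horizontal and vertical frames $(X_i)$ and $(U_r)$, O'Neill's tensor $A$ defines skew-symmetric matrices $A^r=(\langle A_{X_i}X_j,U_r\rangle)_{i,j}$. Form $F$, $S=|A|^2$, $\Delta$ and $\tau$ from this tuple. These are continuous functions on $M$, independent of the frames.

Put $\kappa_3=\frac12$ and $\kappa_n=1$ for $n\ge4$. Ge's inequality [5, Theorem 1.2(iii),(iv)] reads
$$\int_M(\check\lambda-\check\kappa)|A|^2\le2\int_M\hat\mu|A|^2+\frac{\kappa_n}3\int_M|A|^4. \tag{18}$$

**Theorem 8.** Under these hypotheses, $\int_M\hat\mu|A|^2\ge0$ and
$$\int_M(\check\lambda-\check\kappa)|A|^2\le2\Big(\int_M\hat\mu|A|^2\Big)^{1/2}\Big(\kappa_n\int_M\big(\tfrac23|A|^4-\tfrac13\Delta-\tfrac16|A|^2\tau\big)\Big)^{1/2}.$$

Since $2\sqrt{ab}\le2a+b/2$, this implies (18). The new bound is strictly smaller whenever $\Delta$ or $\tau$ is nonzero somewhere.

*Proof.* We use the integrated Bochner inequality proved in [5, §3.3] for every such submersion:
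$$\int_M\Big(F+4\hat\mu|A|^2+2(\check\kappa-\check\lambda)|A|^2\Big)\ge0. \tag{19}$$

Multiply the metric on the vertical distribution by a constant $s>0$. This canonical variation preserves the base metric, the total geodesy of the fibres and the Yang–Mills condition [1, Chapter 9, §G].

For horizontal fields $X,Y$, the vector $A_XY$ is half the vertical part of $[X,Y]$, so it is unchanged. Thus $A^r$ becomes $\sqrt s\,A^r$. Also $\hat\mu$ becomes $\hat\mu/s$, and the volume form changes by a constant factor. Applying (19) to the new metric gives, in terms of the original one,
$$2s\int_M(\check\lambda-\check\kappa)|A|^2\le s^2\int_MF+4\int_M\hat\mu|A|^2\qquad(s>0).$$
Letting $s\to0$ proves the first assertion. For the second, divide by $2s$, take the infimum over $s$, and bound $F$ pointwise by Theorem 2. ∎
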